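\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle_\lambda}

\begin{document}
\title{Spin Correlations of the Gutzwiller Projected Fermi Gas\\ Beyond the $1/N$ Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive non-perturbative bounds on the spin correlations of the half filled Gutzwiller projected Fermi gas of $N$ flavors in one dimension. For $N>2$ these correlations have been known through first order in $1/N$ and from Monte Carlo sampling. We prove, for every even $N$, that they are never weaker than those of free fermions, and that they decay at least as fast as $r^{-2N/(N+2)}$. This exponent is exact both at $N=2$ and at $N=\infty$. The proof divides the two point function of a level two current algebra out of a reflection positive kernel. For $N\ge4$ we find that the zone edge divergence is absent, and that the error of the mean field structure factor is of order $1/N$, uniformly in momentum and system size. The logarithm found at first order is confirmed, within a factor of two, for even $r$ with $1\ll\log r\ll N$. For bosons, we verify the conjecture of Raykin and Auerbach that the Valence Bonds Solid correlations are $N/(N+1)$ times their mean field values.
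\end{abstract}

\section{Introduction}

Gutzwiller projection turns a state of free particles into a wavefunction for spins. Projected states are widely used as trial ground states of antiferromagnets and spin liquids, but their correlations can rarely be computed. A standard remedy is to enlarge the spin symmetry to SU(N) \cite{aa} and to treat the constraint at a saddle point. The expansion about that point is formal. In a gapless state its relative corrections grow with distance, and it is not clear what they imply for a large system at fixed $N$.

Raykin and Auerbach (RA) \cite{ra} developed this expansion for wavefunctions, and carried it to first order for two chains. For the Valence Bonds Solid (VBS) they found the correction to be proportional to the mean field term, and conjectured that the whole series sums to a factor $N/(N+1)$. For the half filled Gutzwiller Projected Fermi Gas (GPFG) they found that the decay $r^{-2}$ is enhanced to $r^{-2}\log r$. They asked how the complete series changes the power law, which Gebhard and Vollhardt \cite{gv} had shown to be $r^{-1}$ at $N=2$.

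The fermion problem is much the harder of the two. With one fermion per site, the projected gas is the ground state of the SU(N) Haldane--Shastry chain \cite{hs}, whose correlations are known \cite{ysak}. That solution covers half filling only at $N=2$. For $N/2$ fermions per site, Paramekanti and Marston \cite{pm} measured the decay exponent for $N\le8$ by Monte Carlo. They compared it with the value $2-2/N$ of the SU(N)$_1$ Wess--Zumino--Witten (WZW) model, and could not decide whether the differences they saw were real. The recent rigorous study of projected states in Ref.~\cite{pet} treats two flavors, and leaves larger $N$ open.

Here we study the half filled GPFG at finite $N$, without expanding. {\em Our main result is that for every even $N$ the correlations at odd distance $r$ lie between $1/(\pi r)^2$ and a constant times $r^{-2N/(N+2)}$.} The upper bound interpolates between the exact exponents of $N=2$ and $N=\infty$. The same method controls the error of mean field theory uniformly in the size of the system.

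Several ingredients are borrowed. Spin wavefunctions were written as chiral correlators in Refs.~\cite{cs,bq}, and norms of such states were studied by field theory in Refs.~\cite{drr,her}. Reflection positivity \cite{fils} and the coset construction \cite{gko} are classical. Our new step is to combine them: a kernel built from the correlations stays positive after a known power of the distance has been divided out.

The plan is the following. Section II defines the GPFG and states the results. Section III uses the constraint field to prove the lower bound. Section IV constructs the positive kernel and proves the upper bound. Section V compares the exact correlations with the leading orders in $1/N$, for fermions and then for bosons. Section VI lists what is settled and what is not. Three calculations needed in Section IV are given in the Appendices.

\section{The Half Filled Projected Fermi Gas}

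Consider a ring of $L=2K\ge6$ sites, with fermions $c_{ja}$, $a=1,\dots,N$, where $N$ is even. Let $|F\rangle$ be the state of one flavor which fills the $K$ momenta $|k|<\pi/2$. The boundary conditions are periodic for odd $K$ and antiperiodic for even $K$. Then
\begin{equation}
P_{ij}\equiv\langle F|c_i^\dagger c_j|F\rangle=\frac{\sin[\pi(i-j)/2]}{\pi d_{i-j}},\qquad d_z\equiv\frac L\pi\sin\frac{\pi z}L ,
\end{equation}
with $P_{ii}=\frac12$. The GPFG is $|\Psi\rangle={\cal P}|F\rangle^{\otimes N}$, where ${\cal P}$ projects onto $N/2$ fermions at every site. Its spin correlation function and structure factor are
\begin{equation}
S(i-j)=\langle c^\dagger_{i1}c_{i2}\,c^\dagger_{j2}c_{j1}\rangle,\qquad \hat S(k)=\sum_{r=0}^{L-1}S(r)e^{ikr}.
\end{equation}
Write $\sigma_j=n_{j1}-n_{j2}$. Since $|\Psi\rangle$ is a singlet, every configuration has $\sum_j\sigma_j=0$, and
\begin{equation}
\langle\sigma_i\sigma_j\rangle=2S(i-j),\qquad \hat S(0)=0,\qquad S(0)=\frac N{4(N-1)}.
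\label{sum}
\end{equation}
The last two relations are sum rules of Ref.~\cite{ra}.

The mean field values are those of the unprojected gas: $S^{(0)}(0)=\frac14$, $S^{(0)}(r)=-P_{0r}^2$ for $r\ne0$, and $\hat S^{(0)}(k)=|k|/2\pi$ for $|k|\le\pi$. We measure the effect of the projection by
\begin{equation}
y(r)=(-1)^r\,[S(r)-S^{(0)}(r)].
\end{equation}
On the infinite chain, the first order term of RA and the exact solution for two flavors \cite{gv} are
\begin{equation}
y^{(1)}(r)=\frac{\gamma+\log\pi r-{\rm Ci}(\pi r)}{N\pi^2r^2},\qquad S(r)\big|_{N=2}=(-1)^r\,\frac{{\rm Si}(\pi r)}{2\pi r},
\label{known}
\end{equation}
where $\gamma$ is Euler's constant.

We shall prove three statements. Throughout,
\begin{equation}
h=\frac N{N+2},\qquad \epsilon=2-2h=\frac4{N+2}.
\end{equation}
The constants $C$, and those implied by $O(\cdot)$, do not depend on $N$, $L$ or $r$.

\medskip\noindent
{\bf (A)} {\em For every even $N$ and $0<r<L$,}
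\begin{equation}
|S^{(0)}(r)|\ \le\ (-1)^rS(r)\ \le\ |S(1)|\left(\frac{d_1}{d_r}\right)^{2N/(N+2)} .
\label{A}
\end{equation}
Here $|S(1)|\le S(0)\le\frac12$.

\medskip\noindent
{\bf (B)} {\em For even $N\ge4$,}
\begin{equation}
\frac1{2(N-1)}\ \le\ \max_k|\hat S(k)-\hat S^{(0)}(k)|=\hat S(\pi)-\frac12\ \le\ \frac CN ,
\label{B1}
\end{equation}
{\em and for $0<r<L$,}
\begin{equation}
0\le y(r)\le\frac{(1+C/N)\,(d_r/d_1)^{\epsilon}-1}{\pi^2d_r^2}.
\label{B2}
\end{equation}
{\em For even $r$ the right hand side of (\ref{B2}) may be halved.}

\medskip\noindent
{\bf (C)} {\em Let $N\ge4$ be even, and let $S(r)$ be any limit of the correlations along a sequence $L\to\infty$. For even $r$ with $2\le r\le e^N$,}
\begin{equation}
1-C\eta\ \le\ \frac{N\pi^2r^2S(r)}{\log r}\ \le\ 2+C\eta,\qquad \eta=\frac1{\log r}+\frac{\log r}N .
\label{C}
\end{equation}

\section{The Constraint Field}

As in Ref.~\cite{ra}, we write ${\cal P}$ as an integral of $\exp[i\sum_j\lambda_j(n_j-N/2)]$ over angles $\lambda_j$, where $n_j=\sum_an_{ja}$. The integrand factorizes over the flavors. For a single flavor define
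\begin{equation}
U=e^{i\sum_j\lambda_j(c_j^\dagger c_j-1/2)},\qquad D=\langle F|U|F\rangle,\qquad g_{ij}=\frac{\langle F|Uc_i^\dagger c_j|F\rangle}D .
\end{equation}
Since $D(0)=1$, the zeros of $D$ form a set of measure zero. Let $\av{\cdots}$ denote the normalized average with weight $D^N$. The spin operators commute with ${\cal P}$, so that
\begin{equation}
S(i-j)=\av{g_{ij}(\delta_{ij}-g_{ji})}.
\label{Sg}
\end{equation}

The substitution $c_j\to(-1)^jc_j^\dagger$ leaves $|F\rangle$ invariant up to a phase, and sends $U$ to $U^\dagger$. The amplitudes of $|F\rangle$ can be chosen real, because $P_{ij}$ is real. These two facts give
\begin{equation}
D=D^*,\qquad g_{ji}=-(-1)^{i-j}g_{ij}^*\quad(i\ne j).
\end{equation}
Hence $D^N\ge0$, and $\av{\cdots}$ is a probability average. By (\ref{Sg}),
\begin{equation}
(-1)^{i-j}S(i-j)=\av{|g_{ij}|^2}\qquad(i\ne j).
\label{pos}
\end{equation}
This is the familiar positivity of half filled determinantal measures \cite{hir}.

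\subsection{The Lower Bound}

The mean of $g_{ij}$ is known exactly. It is the matrix element of ${\cal P}c^\dagger_{i1}c_{j1}$ in the unprojected Fermi sea, divided by that of ${\cal P}$. Expand $c^\dagger_{i1}c_{j1}$ in the operators $c^\dagger_{k1}c_{k'1}$. The terms with $k\ne k'$ do not contribute, because ${\cal P}$ conserves crystal momentum. The terms with $k=k'$ reproduce the Fermi sea. Therefore $\av{g_{ij}}=P_{ij}$. With $Y_{ij}=g_{ij}-P_{ij}$, Eq.~(\ref{pos}) becomes
\begin{equation}
\av{Y_{ij}}=0,\qquad y(i-j)=\av{|Y_{ij}|^2}\ge0\qquad(i\ne j).
\label{var}
\end{equation}
This is the lower bound in (\ref{A}). Q.E.D.

\subsection{An Identity for the Fluctuations}

We have $\partial D/\partial\lambda_l=iDY_{ll}$, so $Y_{ll}$ is imaginary. Wick's theorem for two Slater determinants \cite{bb} gives $\partial g_{ij}/\partial\lambda_l=ig_{lj}(\delta_{li}-g_{il})$. The function $D^Ng_{ij}$ is smooth and periodic, so its derivative integrates to zero:
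\begin{equation}
N\av{Y_{ll}\,g_{ij}}=\av{(g_{il}-\delta_{li})\,g_{lj}}.
\end{equation}
We shall need two cases of this identity. By (\ref{Sg}) and (\ref{var}) they read
\begin{align}
N\av{Y_{ll}Y_{ii}^*}&=S(i-l),\label{sd1}\\
N\av{Y_{ll}\,g_{ij}}&=P_{il}P_{lj}+\av{Y_{il}Y_{lj}}\qquad(l\ne i,j).\label{sd2}
\end{align}

\section{Positivity at Every $N$}

\subsection{The Mirror Representation}

In this section and in the Appendices we label the sites by half integers $-K<x<K$, so that the mirror $x\to-x$ cuts two bonds. For real $w$ let
\begin{equation}
\vartheta_w=\frac\pi4-\frac{\pi w}L,\qquad u_w=\tan\vartheta_w,\qquad \nu_w=\cos\vartheta_w .
\end{equation}
The half ring $0<w<K$ is mapped onto $-1<u_w<1$, where
\begin{equation}
1-u_wu_{w'}=\frac{\sin[\pi(w+w')/L]}{\nu_w\nu_{w'}},\qquad u_w-u_{w'}=\frac{\sin[\pi(w'-w)/L]}{\nu_w\nu_{w'}}.
\label{trig}
\end{equation}

Introduce auxiliary fermions $\psi_{a,p}$ and $\chi_{a,p}$, with $a=1,\dots,N$ and $p\in\mathbb Z$. In their vacuum $|0\rangle$ exactly the modes $p<0$ are filled. Let $\psi_a^\dagger(u)=\sum_{p\ge0}u^p\psi^\dagger_{a,p}$, and define $\chi_a^\dagger(u)$ in the same way. For an $N\times N$ matrix $t$ and a site $x>0$, set
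\begin{equation}
B_x[t]=\sum_{ab}t_{ab}\,\psi_a^\dagger(u_x)\chi_b^\dagger(u_x).
\end{equation}
These operators are bounded and commute with one another.

A configuration of the projected ring is a pair $(X,X')$, where $X=(X_1,\dots,X_N)$ and likewise for $X'$. The set $X_a$ lists the sites $x>0$ occupied by flavor $a$. The set $X_a'$ lists the sites $x>0$ whose mirror image is {\em not} occupied by flavor $a$. At half filling $X$ and $X'$ obey the same constraint: each site belongs to $N/2$ of the sets. Summing over all such $X$, define
\begin{equation}
|X\rangle=\prod_a\prod_{x\in X_a}\psi_a^\dagger(u_x)\chi_a^\dagger(u_x)|0\rangle,\qquad
\Omega=\sum_X|X\rangle=\prod_{x>0}\frac{B_x[1]^{N/2}}{(N/2)!}\,|0\rangle .
\end{equation}
Appendix A shows that the probability of a configuration in the state $|\Psi\rangle$ is
\begin{equation}
{\rm Prob}(X,X')=\frac{\langle X'|X\rangle}{\langle\Omega|\Omega\rangle}.
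\label{prob}
\end{equation}
We also need the vector $\Omega_x[t]$, obtained from $\Omega$ by replacing the factor at $x$ with $B_x[t]B_x[1]^{N/2-1}/(N/2-1)!$. For $\tau={\rm diag}(1,-1,0,\dots,0)$ it equals $\sum_X\sigma_x(X)|X\rangle$.

\subsection{The Level Two Currents}

For traceless $t$, define the currents
\begin{equation}
J^\psi_n[t]=\sum_{p,a,b}t_{ab}:\!\psi^\dagger_{a,p-n}\psi_{b,p}\!:\,,\qquad
J^\chi_n[t]=-\sum_{p,a,b}t_{ab}:\!\chi^\dagger_{b,p-n}\chi_{a,p}\!:\,.
\end{equation}
They obey $J_n[t]^\dagger=J_{-n}[t^\dagger]$, and form two commuting copies of the level one algebra \cite{kr}
\begin{equation}
[J_n[s],J_m[t]]=J_{n+m}\big[[s,t]\big]+n\,\delta_{n+m,0}\tr(st).
\end{equation}
From now on $J=J^\psi+J^\chi$, which has level two, and $I=J^\psi-J^\chi$. Then
\begin{equation}
[J_n[s],I_m[t]]=I_{n+m}\big[[s,t]\big],\qquad [I_n[\tau],I_m[\tau]]=4n\,\delta_{n+m,0}.
\label{comm}
\end{equation}

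For $n\ge0$ the currents annihilate $|0\rangle$, and act on a product of $B$'s one factor at a time. The current $J_n^\psi[s]$ sends $B_x[t]$ to $u_x^nB_x[st]$, and $J_n^\chi[s]$ sends it to $-u_x^nB_x[ts]$. The remaining terms of the commutators create modes with $p<0$, which are already filled. Thus, for $n\ge0$,
\begin{equation}
J_n[s]\Omega=0,\qquad J_n[s]\Omega_x[t]=u_x^n\,\Omega_x\big[[s,t]\big],\qquad I_n[t]\Omega=2\sum_{x>0}u_x^n\,\Omega_x[t].
\label{act}
\end{equation}

Let $0<w<K$ be a point which is not a site. We insert the current $I$ there, by defining
\begin{equation}
V_w[t]=\sum_{m\ge1}u_w^{m-1}I_{-m}[t]\,\Omega+2\sum_{x>0}\frac{\Omega_x[t]}{u_w-u_x}.
\label{V}
\end{equation}
The series converges, since $\|I_{-m}[t]\Omega\|^2=O(m)$ at fixed $N$, $L$ and $t$. This vector obeys
\begin{equation}
J_n[s]V_w[t]=u_w^n\,V_w\big[[s,t]\big],\qquad n\ge0 .
\label{ward}
\end{equation}
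To see this, apply (\ref{comm}) and (\ref{act}) to (\ref{V}), and put $t'=[s,t]$. The terms with $m>n$ give $u_w^n$ times the first sum, with $t'$ in place of $t$. The terms with $1\le m\le n$ give $2\sum_x\Omega_x[t'](u_w^n-u_x^n)/(u_w-u_x)$. The second sum gives $2\sum_x\Omega_x[t']\,u_x^n/(u_w-u_x)$. These add up to (\ref{ward}).

According to (\ref{ward}), {\em the level two currents see only a single adjoint spin at $w$, and none of the lattice sites.} Their contribution to the scalar product can therefore be divided out. Write $V_w=V_w[\tau]$. Appendix B proves that
\begin{equation}
(1-u_wu_{w'})^{2h}\,\langle V_{w'}|V_w\rangle=\langle\Pi V_{w'}|\Pi V_w\rangle ,
\label{fact}
\end{equation}
where $\Pi$ is an orthogonal projector independent of $w$ and $w'$.

\subsection{The Upper Bound}

Extend $(-1)^rS(r)$ to real arguments by
\begin{equation}
G(z)=\frac1L\sum_{0<k<2\pi}\hat S(k)\,e^{i(k-\pi)z},\qquad k\in\frac{2\pi}L\mathbb Z .
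\label{G}
\end{equation}
This function is real, even and $L$-periodic. With $z=w+w'$, Appendix C gives
\begin{equation}
\frac{\langle V_{w'}|V_w\rangle}{\langle\Omega|\Omega\rangle}=\frac{4L^2\nu_w^2\nu_{w'}^2}{\pi^2\cos\pi w\cos\pi w'}\left[2\pi^2G(z)+\frac{\cos\pi w\cos\pi w'}{d_z^2}\right].
\label{gram}
\end{equation}
Combine (\ref{trig}), (\ref{fact}) and (\ref{gram}), and absorb the real factors which depend on $w$ alone or on $w'$ alone. We conclude that {\em the kernel}
\begin{equation}
f(w,w')=d_z^{2h}\left[2\pi^2G(z)+\frac{\cos\pi w\cos\pi w'}{d_z^2}\right]
\label{f}
\end{equation}
{\em is positive semidefinite on $0<w,w'<K$.} By continuity this includes the sites.

Write $f(w)=f(w,w)$. From (\ref{f}) we read off $f(w-1,w+1)=f(w)$ and $f(K-w)=f(w)$. The Schwarz inequality then gives
\begin{equation}
f(w)\le\sqrt{f(w-1)f(w+1)}\le\tfrac12[f(w-1)+f(w+1)],\qquad 1<w<K-1 .
\label{convex}
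\end{equation}
The sequence $f(\frac12),f(\frac32),\dots,f(K-\frac12)$ is thus convex and has equal end values, so it never exceeds $f(\frac12)$. Using the Schwarz inequality once more, $|f(x,x')|\le f(\frac12)$ for any two sites $x,x'>0$. At the sites the cosines vanish, and $f(x,x')=2\pi^2d_r^{2h}(-1)^rS(r)$ with $r=x+x'$. Every $0<r<L$ is of this form, and the upper bound in (\ref{A}) follows. Q.E.D.

The exact solution (\ref{known}) provides a check. For $N=2$, $L=\infty$ and $r=2w$, it gives $f=\pi\,{\rm Si}(\pi r)$ at odd $r$, and $f=\pi\,{\rm Si}(\pi r)+1/r$ at even $r$. Both sequences decrease to $\pi^2/2$. The power $2h$ therefore cannot be increased at $N=2$.

\section{Comparison with the Leading Orders}

\subsection{Fermions: The Error of Mean Field Theory}

We now prove (B), so $N\ge4$ and $\epsilon\le\frac23$. The idea is that $f(w)$ is almost independent of $S$ when $w$ is close to the mirror. Convexity carries this information to $w=1$, and from there to all distances.

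Let $W=\sum_{r=0}^{L-1}y(r)$. All its terms are non-negative, by (\ref{var}) and because $y(0)=1/[4(N-1)]$. Hence
\begin{equation}
W=\hat S(\pi)-\tfrac12=\max_k|\hat S(k)-\hat S^{(0)}(k)|.
\end{equation}
The sum rule $\hat S(0)=\hat S^{(0)}(0)=0$ says that the even and odd distances contribute equally:
\begin{equation}
W=2\sum_{r\ {\rm even}}y(r).
\label{even}
\end{equation}
In particular $W\ge2y(0)$, which is the lower bound in (\ref{B1}).

Replacing $\hat S$ by $\hat S^{(0)}$ in (\ref{G}) gives the Fej\'er kernel $G^{(0)}(z)=\sin^2(\pi z/2)/(\pi d_z)^2$. We extend $y$ to real arguments by $y=G-G^{(0)}$. Eq.~(\ref{G}) shows that $|y(z)|\le W$ and $|y'(z)|\le\pi W$. The diagonal of (\ref{f}) is
\begin{equation}
f(w)=d_{2w}^{-\epsilon}\,(1+\sin^2\pi w)+2\pi^2d_{2w}^{2-\epsilon}\,y(2w).
\label{fy}
\end{equation}

First apply (\ref{convex}) to the integers $w=1,\dots,K-1$. The end values are again equal, so $f(r/2)\le f(1)$ for even $0<r<L$. By (\ref{fy}) this means
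\begin{equation}
y(r)\le\left(\frac{d_2}{d_r}\right)^{2-\epsilon}y(2)+\frac{(d_r/d_2)^\epsilon-1}{2\pi^2d_r^2}.
\label{yr}
\end{equation}
We have $d_r\ge\frac2\pi\min(r,L-r)$ and $1\le d_2\le2$. Also $t^\epsilon-1\le\epsilon\,t^\epsilon\log t$ for $t\ge1$. Since $2-\epsilon\ge\frac43$, the sum of (\ref{yr}) over $r$ is bounded uniformly in $L$. With $y(0)\le\epsilon$, Eq.~(\ref{even}) yields
\begin{equation}
W\le C_1\,[\,y(2)+\epsilon\,].
\label{W1}
\end{equation}

Next apply (\ref{convex}) to $w=\delta,\delta+1,\dots,\delta+K-1$, where $0<\delta\le\frac14$. The last value equals $f(1-\delta)$. Hence
\begin{equation}
f(1+\delta)\le(1-\theta)f(\delta)+\theta f(1-\delta),\qquad \theta=\frac1{K-1}\le\frac12 .
\label{chord}
\end{equation}
To evaluate the three terms we use (\ref{fy}) and the bounds on $y$ and $y'$. We also use $\delta\le d_{2\delta}\le2\delta$, which gives $0\le d_{2\delta}^{-\epsilon}-1\le\epsilon/\delta$ and $d_{2\delta}^{2-\epsilon}\le2\delta$. The result is
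\begin{align}
f(\delta)&=1+\sin^2\pi\delta+O(\epsilon/\delta+\delta W),\nonumber\\
f(1\pm\delta)&=1+\sin^2\pi\delta+2\pi^2d_2^{2-\epsilon}y(2)+O(\epsilon+\delta W).
\end{align}
The terms $1+\sin^2\pi\delta$ cancel in (\ref{chord}), and we are left with
\begin{equation}
y(2)\le C_2\,(\epsilon/\delta+\delta W).
\label{W2}
\end{equation}
Insert (\ref{W2}) into (\ref{W1}), and choose $\delta=\min[\frac14,1/(2C_1C_2)]$. The term in $W$ on the right is then at most $W/2$. Therefore $W\le C/N$, which completes (\ref{B1}).

For odd $r$, Eq.~(\ref{B2}) follows from (\ref{A}) and $|S(1)|\le(\pi d_1)^{-2}+W$. For even $r$ it follows, with the extra factor $\frac12$, from (\ref{yr}), $y(2)\le W$ and $d_2\ge d_1$. Q.E.D.

\subsection{Fermions: The Logarithm}

The upper bound in (\ref{C}) is obtained by expanding $r^\epsilon$ in the even case of (\ref{B2}), since $\epsilon\log r\le4$. For the lower bound we correlate $g_{0r}$ with
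\begin{equation}
\Xi=\sum_{l=1}^{r-1}Y_{ll}.
\end{equation}
Eqs.~(\ref{var}), (\ref{sd1}) and (\ref{sd2}) give $N\av{|\Xi|^2}=v_r$ and $N|\av{\Xi g_{0r}}|\ge a_r-b_r$, where
\begin{equation}
v_r=\sum_{l,l'=1}^{r-1}S(l-l'),\quad a_r=\Big|\sum_{l=1}^{r-1}P_{0l}P_{lr}\Big|,\quad b_r=\sum_{l=1}^{r-1}\sqrt{y(l)\,y(r-l)}.
\end{equation}
For even $r$, the Schwarz inequality and (\ref{pos}) imply
\begin{equation}
Nv_r\,S(r)\ge(a_r-b_r)^2\qquad\mbox{whenever } a_r\ge b_r .
\label{bessel}
\end{equation}
All these sums are finite, so we may let $L\to\infty$.

Only odd $l$ contribute to $a_r$, and they all have the same sign. Thus
\begin{equation}
a_r=\frac1{\pi^2}\sum_{l\ {\rm odd}}\frac1{l(r-l)}=\frac{\log r+O(1)}{\pi^2r}.
\end{equation}
By (\ref{B2}), $y(n)\le CN^{-1}n^{\epsilon-2}\log2n$ for $n\ge1$. As $r^\epsilon\le e^4$, this gives $b_r=O(\log^2r/Nr)$. Finally, (\ref{A}) allows us to pass to the limit in the sum rule $\sum_nS(n)=0$. Hence
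\begin{equation}
v_r=-2\sum_{n\ge1}\min(n,r-1)\,S(n)=\frac{\log r+O(1)}{\pi^2}+O\Big(\frac{\log^2r}N\Big),
\end{equation}
where the first term comes from $S^{(0)}$ and the second from the bound on $y$. For small $\eta$, these three estimates turn (\ref{bessel}) into the lower bound in (\ref{C}). For other $\eta$ that bound holds with a large enough $C$, because $S(r)\ge0$. Q.E.D.

The coefficient in this lower bound is precisely that of the first order term (\ref{known}).

\subsection{Bosons: The Valence Bonds Solid}

The boson conjecture needs only the coherent state method of Arovas, Auerbach and Haldane \cite{aah}, in its SU(N) form \cite{ar}. The calculation is elementary and may well be known. We include it to complete the comparison.

The VBS is $\prod_j(\sum_ma^\dagger_{jm}a^\dagger_{j+1,m})^M|0\rangle$, with $2M=Ns$ bosons per site. Here $N\ge2$ is arbitrary. Represent $a^\dagger_{jm}$ by a complex variable $z_{jm}$ with Gaussian weight, and conjugate the variables on one sublattice. The radial integrals factor out. They leave unit vectors $z_j\in\mathbb C^N$ with weight $\prod_j|z_j^\dagger z_{j+1}|^{2M}$. At distinct sites, the spin operators $S_{jmm'}$ of RA with $m\ne m'$ are replaced by $(-1)^jN(s+1)z_{jm}z^*_{jm'}$.

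The transfer kernel is positive almost everywhere, and its leading eigenfunction is constant. On the infinite chain the $z_j$ therefore form a Markov chain, each of them uniformly distributed. Given $z_j$, the variable $|z_j^\dagger z_{j+1}|^2$ has density proportional to $t^M(1-t)^{N-2}$, and mean $(M+1)/(M+N)$. The orthogonal part of $z_{j+1}$ is isotropic. The conditional mean of $z_{j+1}z_{j+1}^\dagger$ is thus
\begin{equation}
\frac{1+M\,z_jz_j^\dagger}{M+N}.
\end{equation}
Each bond multiplies the off diagonal elements by $M/(M+N)=s/(s+2)$. The uniform average of $|z_{j1}z_{j2}|^2$ is $1/[N(N+1)]$. Together with the on-site value $Ns(s+1)/(N+1)$ of Ref.~\cite{ra}, this gives
\begin{equation}
S^{\rm vbs}(r)=\frac N{N+1}\left[(s+1)^2\Big(\frac{-s}{s+2}\Big)^{|r|}-(s+1)\,\delta_{r0}\right].
\label{vbs}
\end{equation}
The Fourier transform of the bracket is $(s+1)(1-\cos k)/[1+\cos k+2/(s^2+2s)]$. This is the mean field result of RA, so their conjecture holds for all $N$. Q.E.D.

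\section{Summary and Discussion}

We have bounded the correlations of the half filled GPFG from both sides at finite $N$, and compared them with the first two terms of the $1/N$ series.

\subsection{What Is Settled}

\begin{enumerate}
\item The correlations at odd distances are enclosed between two power laws. If they decay as $r^{-\alpha}$, then
\begin{equation}
2-\frac4{N+2}\le\alpha\le2 .
\label{alpha}
\end{equation}
The lower limit is attained at $N=2$, and the interval closes as $N\to\infty$. The published fits of Ref.~\cite{pm} are consistent with it:
\begin{center}
\begin{tabular}{l|cccc}
$N$&2&4&6&8\\\hline
Lower limit in (\ref{alpha})&1&1.333&1.5&1.6\\
Monte Carlo \cite{pm}&0.996(4)&1.37(2)&1.63(2)&1.74(2)\\
WZW value $2-2/N$&1&1.5&1.667&1.75
\end{tabular}
\end{center}

\item The logarithmic divergence of the structure factor at the zone edge belongs to $N=2$ alone. For $N\ge4$, Eq.~(\ref{A}) implies that $\hat S(k)$ is bounded, and H\"older continuous with exponent $(N-2)/(N+2)$, uniformly in $L$.

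\item The error of the mean field structure factor is of order $1/N$, and no smaller, on all rings. The limits $N\to\infty$ and $L\to\infty$ may be taken in either order, in spite of the infrared divergences of the individual diagrams.

\item The term $r^{-2}\log r$ of RA gives the true size of the correlations at large even distances, out to $r=e^{cN}$ for a constant $c>0$.

\item The VBS correlations are exactly $N/(N+1)$ times their mean field values.
\end{enumerate}

\subsection{What Remains Open}

\begin{enumerate}
\item We have not determined $\alpha$ for $N\ge4$, nor proved that it is strictly less than 2. The WZW value lies inside (\ref{alpha}), but we neither assume nor derive it. The factor of two in (\ref{C}) reflects the same gap. A sharper result would require the decay of the scalar product $\langle\Pi V_{w'}|\Pi V_w\rangle$, of which we used only the positivity.

\item Our bounds hold for every limit $L\to\infty$ along a subsequence. We have not shown that this limit is unique.

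\item Half filling is essential to both halves of the argument. It makes the weight $D^N$ positive, and it makes particles and holes obey the same constraint in (\ref{prob}). Other fillings need a different idea.
\end{enumerate}

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}:}
\renewcommand{\theequation}{\Alph{section}\arabic{equation}}

\section{Derivation of (\ref{prob})}

Let $\rho(x,x')=|\sin[\pi(x-x')/L]|$, and let $\Delta(A)$ be the product of $\rho$ over the unordered pairs in a set $A$. The amplitude in $|F\rangle$ of a set $A$ of $K$ occupied sites is a Vandermonde determinant. Its modulus is proportional to $\Delta(A)$.

Let $\Lambda$ be the set of sites $x<0$. Flavor $a$ occupies $A=X_a\cup(\Lambda\setminus(-X_a'))$, which has $K$ elements exactly when $|X_a|=|X_a'|$. Removing the holes from $\Lambda$ gives
\begin{equation}
\Delta(A)=\Delta(\Lambda)\,\frac{\Delta(X_a)\Delta(X_a')}{\prod_{x\in X_a,\,x'\in X_a'}\rho(x,-x')}\prod_{x\in X_a}\alpha_x\prod_{x'\in X_a'}\beta_{x'},
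\label{a1}
\end{equation}
where $\alpha_x=\prod_{l\in\Lambda}\rho(x,l)$ and $\beta_{x}^{-1}=\prod_{l\in\Lambda,\,l\ne-x}\rho(-x,l)$. By Cauchy's determinant formula and (\ref{trig}), the fraction in (\ref{a1}) equals
\begin{equation}
\left|\det\Big[\frac1{1-u_xu_{x'}}\Big]_{x\in X_a,\,x'\in X_a'}\right|\ \prod_{x\in X_a}\nu_x^{-1}\prod_{x'\in X_a'}\nu_{x'}^{-1}.
\end{equation}
Now square and multiply over the flavors. Every site occurs in $N/2$ of the $X_a$ and in $N/2$ of the $X_a'$, so the factors $\alpha$, $\beta$ and $\nu$ combine into a constant. The probability is therefore proportional to the product of the $N$ squared determinants, and vanishes unless $|X_a|=|X_a'|$ for all $a$.

On the other hand, the anticommutator of $\psi_a^\dagger(u)$ with the adjoint of $\psi_a^\dagger(u')$ is $1/(1-uu')$. The same holds for $\chi_a$. Each flavor thus contributes the same determinant twice to $\langle X'|X\rangle$. Normalizing the probability gives (\ref{prob}).

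\section{Derivation of (\ref{fact})}

Let $t^\alpha$ be a Hermitian basis of the traceless matrices with $\tr(t^\alpha t^\beta)=\delta_{\alpha\beta}$, and write $J_n^\alpha=J_n[t^\alpha]$. We use the following standard fact \cite{kr,gko}. In a positive energy representation of level two, the Sugawara operator
\begin{equation}
{\cal L}_0=\frac1{N+2}\sum_\alpha\Big[\tfrac12J_0^\alpha J_0^\alpha+\sum_{n\ge1}J^\alpha_{-n}J^\alpha_n\Big]
\label{sug}
\end{equation}
obeys $[{\cal L}_0,J_n^\alpha]=-nJ_n^\alpha$.

Grade the Fock space by giving mode $p$ the energy $p+\frac12$. The energy levels are finite dimensional, and $J_n$ lowers the energy by $n$. On each level ${\cal L}_0$ is a non-negative Hermitian matrix. It therefore has a complete set of eigenprojectors $\Pi_\mu$, with $J_n^\alpha\Pi_\mu=\Pi_{\mu-n}J_n^\alpha$. We set $\Pi_\mu=0$ when $\mu$ is not an eigenvalue, and in particular for $\mu<0$.

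Abbreviate $V=V_w$, $V'=V_{w'}$, $u=u_w$ and $u'=u_{w'}$. Eq.~(\ref{ward}) and the identity $\sum_\alpha[t^\alpha,[t^\alpha,t]]=2Nt$ give
\begin{equation}
J_n^\alpha V=u^nJ_0^\alpha V\quad(n\ge0),\qquad \sum_\alpha J_0^\alpha J_0^\alpha V=2NV ,
\end{equation}
and likewise for $V'$. Let $m_\mu=\langle V'|\Pi_\mu|V\rangle$. Taking the matrix element of ${\cal L}_0\Pi_\mu$ with (\ref{sug}), we find
\begin{equation}
(\mu-h)\,m_\mu=\frac1{N+2}\sum_{n\ge1}\sum_\alpha\langle J_n^\alpha V'|\Pi_{\mu-n}|J_n^\alpha V\rangle=2h\sum_{n\ge1}(uu')^n\,m_{\mu-n}.
\label{rec}
\end{equation}
No question of domains arises here. The calculation can be done on one energy level at a time. The sum over $n$ is finite, and the sum over levels converges absolutely since $V$ and $V'$ have finite norm.

Starting from $m_\mu=0$ for $\mu<0$, the recursion shows that $m_\mu$ vanishes unless $\mu=h+l$ with $l=0,1,2,\dots$. The series $\phi(\zeta)=\sum_lm_{h+l}\zeta^l$ then obeys $\phi'=2h\,uu'\phi/(1-\zeta uu')$. Hence $\phi(\zeta)=m_h(1-\zeta uu')^{-2h}$. Since $\phi(1)=\langle V'|V\rangle$, we obtain (\ref{fact}) with $\Pi=\Pi_h$.

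\section{Calculation of (\ref{gram})}

Let ${\cal I}(u)=\sum_{m\ge1}u^{m-1}I_{-m}[\tau]$. For $n\ge0$, the vector $|X\rangle$ is an eigenvector of $I_n[\tau]$ with eigenvalue $2\sum_{x>0}u_x^n\sigma_x(X)$. Define
\begin{equation}
a_X(u)=2\sum_{x>0}\frac{\sigma_x(X)\,u_x}{1-uu_x},\qquad b_X(u)=2\sum_{x>0}\frac{\sigma_x(X)}{u-u_x}.
\end{equation}
Then ${\cal I}(u)^\dagger|X\rangle=a_X(u)|X\rangle$ and $V_w=\sum_X[{\cal I}(u)+b_X(u)]|X\rangle$, with $u=u_w$ as before. By (\ref{comm}), $[{\cal I}(u')^\dagger,{\cal I}(u)]=4/(1-uu')^2$. Commuting these operators and using (\ref{prob}) gives
\begin{equation}
\frac{\langle V_{w'}|V_w\rangle}{\langle\Omega|\Omega\rangle}=\frac4{(1-uu')^2}+\Big\langle[b_X(u)+a_{X'}(u)]\,[b_{X'}(u')+a_X(u')]\Big\rangle ,
\label{c1}
\end{equation}
where the average is taken in $|\Psi\rangle$.

The sets $X'$ record holes, so $\sigma_x(X')=-\sigma_{-x}$. Also $u_{-x}=1/u_x$. The first square bracket in (\ref{c1}) is therefore $2\sum_x\sigma_x/(u_w-u_x)$, summed over the whole ring, with a zero term if $u_x=\infty$. By (\ref{trig}),
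\begin{equation}
\frac1{u_w-u_x}=\nu_w^2\cot\frac{\pi(x-w)}L+\nu_w\sin\vartheta_w .
\end{equation}
The last term drops out because $\sum_x\sigma_x=0$. The first bracket thus equals $2L\nu_w^2\,\tilde\sigma(w)/\cos\pi w$, where
\begin{equation}
\tilde\sigma(w)=\frac{\cos\pi w}L\sum_x\sigma_x\cot\frac{\pi(x-w)}L .
\end{equation}
The second bracket follows from $\sigma_x\to-\sigma_{-x}$ and $w\to w'$. It equals $2L\nu_{w'}^2\,\tilde\sigma(-w')/\cos\pi w'$.

For half integer $x$, the identity $\sum_{0<k<2\pi}e^{i(k-\pi)z}=\sin\pi z\cot(\pi z/L)-\cos\pi z$ and $\sum_x\sigma_x=0$ give
\begin{equation}
\tilde\sigma(w)=\frac iL\sum_{0<k<2\pi}e^{i(k-\pi)w}\sum_x\sigma_xe^{-ikx}.
\end{equation}
Since $\tilde\sigma$ is real, (\ref{sum}) and (\ref{G}) now yield $\langle\tilde\sigma(w)\tilde\sigma(-w')\rangle=2G(w+w')$. By (\ref{trig}), the first term of (\ref{c1}) is $4L^2\nu_w^2\nu_{w'}^2/(\pi d_z)^2$. Adding the two terms gives (\ref{gram}).

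\end{document}
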